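\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{classification}{Classification}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the formats of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical cone of a rational surface singularity determines its format, that is, the total space over the Artin component up to smooth factors. This was conjectured by Stevens. We characterise the cones which occur, and so classify the formats in every multiplicity. Both results follow from a classification, in all dimensions, of stable contractions with one-dimensional fibres. We also treat the components coming from P-resolutions.
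\end{abstract}

\maketitle

\section*{Introduction}

A rational triple point is given by the minors of a $2\times3$ matrix. So all triple points, whatever their graph, are sections of one generic determinantal variety. R\"ohr \cite{ro} proposed a substitute for this variety in arbitrary multiplicity. A rational surface singularity $X$ is cut out by a regular sequence from the total space of its deformation over the Artin component. With smooth factors removed, this space is the \emph{format} $F(X)$. The equations and syzygies of $X$ are specialisations of those of its format, and perturbing the regular sequence gives back the Artin component. Knowing the formats therefore means knowing the possible shapes of the equations of rational singularities.

Earlier descriptions concern special classes, such as cyclic quotients \cite{ri,mak}, determinantal and quasi-determinantal singularities \cite{ro,dj}, and quadruple points \cite{st4}. In general R\"ohr found one invariant of the format. If $X$ has multiplicity $m\geq3$, the scheme-theoretic exceptional fibre $\hat Z$ of its canonical model is a curve of genus zero and degree $m-2$ in $\P^{m-2}$. The format determines the cone over this curve, the \emph{canonical cone}. Stevens conjectured the converse, see \cite[Section 4]{st}. In that paper he names the Artin component as the goal behind the classification of rational graphs, and he gives examples which made him doubt the conjecture.

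We prove the conjecture: \emph{two rational surface singularities of multiplicity at least three have the same format if and only if their canonical cones are isomorphic} (Theorem \ref{main}). The format has dimension $m-2+\dim\Aut\hat Z$. We also find which curves occur (Theorem \ref{which}). The curve has to lie locally on a surface with at most a rational double point, and its degree on each component has to be at least an explicit number. This classifies the formats in every multiplicity, without a list of graphs. The doubtful examples of \cite{st} have the same graph for the canonical model, but different canonical cones.

The reason behind these results has nothing to do with surfaces. Consider a proper map $f\colon W\to Y$ with fibres of dimension at most one and $Rf_*\O_W=\O_Y$. We call it \emph{stable} if $W$ is smooth and $R^1f_*\Theta_W=0$. We show that a germ of such a map is determined by its fibre $C$, the restriction of $K_W$ to $C$, and $\dim W$ (Theorem \ref{unique}). We find all values of these invariants, and every curve of genus zero occurs (Theorem \ref{exist}). Moreover, a contraction of any manifold which satisfies the conditions on the fibres and on $Rf_*\O_W$ is a complete intersection in a stable one (Theorem \ref{section}). For simple threefold flops the stable maps are the six universal flops, which come from the classification of Katz and Morrison \cite{km}, see \cite{cm,kar,gi}. Here the dimension, the canonical class and the fibre are arbitrary.

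Our uniqueness theorem is an analogue of Mather's theorem that a stable map germ is determined by its local algebra \cite{ma}. The proof uses two known tools: the extension of maps over infinitesimal neighbourhoods, which goes back to Grauert \cite{gr}, and the vector bundles of Artin--Verdier, Wunram and Van den Bergh \cite{av,wu,vdb}. The new point is that two stable neighbourhoods of the same curve can differ only by such a bundle, and that the canonical class detects it. The argument works for orbifolds too. It thus applies to all P-resolutions, and in particular to all components of the base space of a quotient singularity. We construct the formats by cutting down an explicit incidence variety; we do not give closed formulas for their equations.

The paper is organised as follows. Section 1 collects facts about contractions. In Section 2 we prove uniqueness of stable contractions, and in Section 3 existence. Section 4 contains the results on formats, and Section 5 the extension to other components. In the last section we give examples, list the formats with irreducible canonical curve, and answer the questions on formats raised in \cite{st}.

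\section{Contractions}

We work with complex spaces, not necessarily reduced. A space containing a given compact curve is considered as a germ along it. A coherent sheaf is called \emph{generated} if it is generated by its global sections.

\begin{defn}
A \emph{curve of genus zero} is a projective scheme $C$ of dimension one with $H^0(\O_C)=\C$ and $H^1(\O_C)=0$.
\end{defn}

Such a curve is connected and has no embedded points. Its reduced irreducible components $C_i$ are smooth rational curves. Let $z_i$ be their multiplicities. By the exponential sequence, line bundles $L$ on $C$ correspond bijectively to collections of integers $L\cdot C_i$. We put $\deg L=\sum z_i\,L\cdot C_i$. For a vector bundle $V$ on $C$ the Riemann--Roch formula reads $\chi(V)=\deg\det V+\rk V$.

\begin{defn}
A \emph{contraction} is a germ of a proper map $f\colon W\to(Y,0)$ with $f_*\O_W=\O_Y$ and $R^1f_*\O_W=0$, whose scheme-theoretic fibre $C=f^{-1}(0)$ has dimension one.
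\end{defn}

We do not ask that $f$ is bimeromorphic. As $\O_Y=H^0(W,\O_W)$, we often name a contraction by its source.

Let $g\colon W\to(S,0)$ be any proper map with one-dimensional fibre $C$. The ideal $I=\m_S\O_W$ of $C$ is generated. For a coherent sheaf $\mathcal F$ the groups $H^j(W,\mathcal F)=(R^jg_*\mathcal F)_0$ are finite $\O_S$-modules, which vanish for $j\geq2$. So $H^1$ is right exact, and $H^1(W,\mathcal F)\otimes_{\O_S}\C=H^1(C,\mathcal F|_C)$. With Nakayama's lemma this gives
\begin{equation}\label{van}
H^1(C,\mathcal F|_C)=0\iff H^1(W,\mathcal F\otimes\mathcal G)=0\ \text{ for all generated }\mathcal G .
\end{equation}

\begin{lemma}\label{stein}
The fibre of a contraction is a curve of genus zero. Conversely, if the fibre $C$ of $g\colon W\to(S,0)$ is a curve of genus zero, then the Stein factorisation of $g$ is a contraction with fibre $C$.
\end{lemma}

\begin{proof}
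For a contraction $H^1(W,I)=0$, so $H^0(\O_C)$ is a quotient of $\O_Y/\m_Y=\C$. Also $H^1(\O_C)=0$. Conversely, let $W\to Y\to S$ be the Stein factorisation. As $C$ is connected, $\O_Y$ is local, and $H^1(W,\O_W)=0$ by \eqref{van}. The ideal $\m_Y$ maps to zero in $H^0(\O_C)=\C$. Therefore $\m_Y\O_W\subset I=\m_S\O_W\subset\m_Y\O_W$.
\end{proof}

In particular, a closed subspace of a contraction, containing the fibre, is again a contraction with the same fibre. The exponential sequence shows that $\Pic W=\Pic C$ for a contraction. So $W$ carries a relatively ample line bundle, and embeds in some $\P^q\times Y$.

\begin{defn}
A vector bundle $M$ on a curve of genus zero is \emph{special} if it is generated and $H^1(M^*)=0$.
\end{defn}

The next lemma is a version of results in \cite{av,wu} and \cite[Section 3.5]{vdb}.

\begin{lemma}\label{special}
A special bundle is determined by its rank and determinant. One of rank $r$ and determinant $L$ exists if and only if $L\cdot C_i\geq0$ for all $i$ and $r\geq\deg L$. If $C$ is the fibre of a contraction $W$, every special bundle extends to a generated bundle on $W$.
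\end{lemma}

\begin{proof}
The case $r=0$ is trivial. If $M$ is generated of rank $r\geq1$, then $r-1$ general sections are independent at every point, because $\dim C=1$. This gives
\[
0\to\O_C^{r-1}\to M\to L\to0 .
\]
The class of this extension is a linear map $\C^{r-1}\to H^1(L^{-1})$, with cokernel $H^1(M^*)$. So for special $M$ it is surjective. Two surjections differ by an automorphism of $\C^{r-1}$, which proves uniqueness.

As a quotient of $M$, the bundle $L$ is generated, so all $L\cdot C_i\geq0$. Conversely, such an $L$ is of the form $\O(D)$ for an effective Cartier divisor $D$. The sequence $0\to\O_C\to L\to\O_D\to0$ and the vanishing of $H^1(\O_C)$ show that $L$ is generated. Then every extension as above is generated. If $D\neq0$, then $h^1(L^{-1})=\deg L-1$, and otherwise $h^1(L^{-1})=0$. This gives the condition on $r$.

Finally, extend $L$ to $\mathcal L$ on $W$. The extension class lifts to $H^1(W,\mathcal L^{-1})^{r-1}$ and defines a bundle $\mathcal M$ extending $M$. As $H^1(M)=0$, we have $H^1(W,I\otimes\mathcal M)=0$ by \eqref{van}. So the sections of $M$ lift, and $\mathcal M$ is generated.
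\end{proof}

\section{Stable contractions}

For a contraction with $W$ smooth we use the notation
\[
V=\Omega_W|_C,\qquad N=I/I^2,\qquad d\colon N\to V .
\]
The conormal sheaf $N$ is generated. It need not be locally free, and $d$ need not be injective. Let $C^{(j)}$ be the subspace defined by $I^{j+1}$.

\begin{defn}
A contraction is \emph{stable} if $W$ is smooth and $H^1(W,\Theta_W)=0$. Its \emph{invariants} are the fibre $C$, the line bundle $L=K_W|_C=\det V$ and the dimension $n$ of $W$.
\end{defn}

By \eqref{van} the vanishing is equivalent to $H^1(V^*)=0$, and it implies that $\Ext^1(V,G)=0$ for every generated sheaf $G$ on $C$.

\begin{lemma}\label{lift}
Let $W$ and $W'$ be contractions with the same fibre $C$, and let $W'$ be stable. Every map $C^{(j)}\to W'$ from a neighbourhood of $C$ in $W$, which is the identity on $C$, extends to $C^{(j+1)}$. The extensions form a torsor under $\Hom(V',I^{j+1}/I^{j+2})$.
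\end{lemma}

\begin{proof}
Extensions exist locally, as $W'$ is smooth. Two of them differ by a derivation with values in $I^{j+1}/I^{j+2}$. So the obstruction lies in $\Ext^1(V',I^{j+1}/I^{j+2})$, which vanishes because $I^{j+1}/I^{j+2}$ is generated.
\end{proof}

\begin{lemma}\label{split}
For a stable contraction the map $d$ is a direct sum
\[
d_0\oplus\mathrm{id}\colon N_0\oplus M\to V_0\oplus M,
\]
where $M$ is special, and $d_0h$ is nilpotent for every $h\colon V_0\to N_0$.
\end{lemma}

\begin{proof}
Suppose that $dh$ is not nilpotent for some $h\colon V\to N$. As $\Hom(V,V)$ has finite dimension, there is a polynomial $P$ such that $\varepsilon=dh\,P(dh)$ is a non-zero idempotent. Put $h'=hP(dh)\varepsilon$. Then $dh'=\varepsilon$ and $h'dh'=h'$, so $h'd$ is an idempotent on $N$. The map $d$ sends its image isomorphically onto that of $\varepsilon$, and its kernel into that of $\varepsilon$. We split off this summand and continue by induction on the rank. The resulting bundle $M$ is generated, being a summand of $N$, and $H^1(M^*)=0$, as it is a summand of $V$.
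\end{proof}

\begin{theorem}\label{unique}
Two stable contractions with isomorphic invariants are isomorphic. More precisely, every isomorphism of the fibres which respects $L$ extends to the contractions, provided they have the same dimension.
\end{theorem}

\begin{proof}
Identify the fibres of $W$ and $W'$, and decompose $d$ and $d'$ as in Lemma \ref{split}.

Step 1: the first order neighbourhood. By Lemma \ref{lift} the identity of $C$ extends to $\phi\colon C^{(1)}\to W'$. This map induces $\alpha\colon V'\to\Omega_{C^{(1)}}|_C=V$ and $\alpha_N\colon N'\to N$, with $\alpha d'=d\alpha_N$. Changing $\phi$ by $h\in\Hom(V',N)$ changes $\alpha$ into $\alpha+dh$. We want to make $\alpha$ invertible.

In the same way there is a map $\psi$ in the other direction, inducing $\beta\colon V\to V'$. The composition $\psi\phi\colon C^{(1)}\to W$ and the inclusion both extend the identity of $C$. Therefore
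\[
\alpha\beta=1+dh\qquad\text{for some }h\colon V\to N .
\]
Let $\alpha_0\colon V_0'\to V_0$ and $\beta_0\colon V_0\to V_0'$ be the components of $\alpha$ and $\beta$. The component $M'\to V_0$ of $\alpha$ factors through $d_0$, because $\alpha d'=d\alpha_N$ and $d'$ is the identity on $M'$. So the component $V_0\to V_0$ of our equation has the form
\[
\alpha_0\beta_0=1+d_0h_0\qquad\text{with }h_0\colon V_0\to N_0 .
\]
As $d_0h_0$ is nilpotent, $\alpha_0\beta_0$ is invertible. By symmetry $\beta_0\alpha_0$ is invertible too, so $\alpha_0$ is an isomorphism.

By assumption $V$ and $V'$ have the same rank and determinant. The same then holds for $M$ and $M'$, and Lemma \ref{special} gives an isomorphism $\iota\colon M'\to M$. Changing $\phi$ by a homomorphism $V'\to M\subset N$ alters the component $V'\to M$ of $\alpha$ arbitrarily, and leaves the other one fixed. So we can achieve
\[
\alpha=\begin{pmatrix}\alpha_0&*\\0&\iota\end{pmatrix}\colon V_0'\oplus M'\to V_0\oplus M ,
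\]
which is invertible.

Step 2: the formal neighbourhood. By Lemma \ref{lift} the map $\phi$ extends to a compatible system of maps $C^{(j)}\to W'$.

Step 3: convergence. Embed $W'$ in $\P^q\times\C^k$. It is given by finitely many forms $P_\nu(x,u)$ of the same degree $e$ in $x$, with coefficients in $\C\{u\}$. Let $\mathcal L$ be the line bundle on $W$ which restricts to $\O(1)$ on $C$. Since $H^1(I^j/I^{j+1})=0$, the pull-back of $\O(1)$ under the formal map is the completion of $\mathcal L$. By the theorem on formal functions the formal map is given by a solution of the equations $P_\nu(x,u)=0$, with the $x_i$ in the completion of $H^0(W,\mathcal L)$ and the $u_i$ in that of $\m_Y$. After a choice of finite presentations of $H^0(W,\mathcal L)$ and $H^0(W,\mathcal L^e)$ this is a system of analytic equations over $\O_Y$.

Artin's approximation theorem \cite{ar1} gives a convergent solution, which agrees with the formal one modulo $\m_Y^2$. It defines a map $W\to W'$ extending $\phi$. This map is a local isomorphism at every point of $C$, and it is injective on $C$. So it is an isomorphism of germs.
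\end{proof}

\section{Existence}

For a coherent sheaf $G$ on $C$ let $T^0(C,G)$ be the space of derivations $\O_C\to G$, and $T^1(C,G)$ the space of square zero extensions of $C$ by $G$. If $C$ lies in a manifold, then $d\colon N\to V$ is its truncated cotangent complex \cite[III.1]{il}. So there is an exact sequence
\begin{multline}\label{les}
0\to T^0(C,G)\to\Hom(V,G)\to\Hom(N,G)\\
\to T^1(C,G)\to\Ext^1(V,G)\to\Ext^1(N,G).
\end{multline}
The dimension of $T^0(C,\O_C)$ is that of $\Aut C$.

\begin{defn}
For a component $C_i$ of a curve of genus zero we put
\[
\kappa_i(C)=\dim T^1(C,\O_{C_i}(-1))-\dim T^0(C,\O_{C_i}(-1)).
\]
\end{defn}

For instance, if $C$ is nodal, then $\kappa_i(C)+2$ is the number of nodes on $C_i$.

\begin{theorem}\label{exist}
Let $C$ be a curve of genus zero. A stable contraction with invariants $(C,L,n)$ exists if and only if
\begin{equation}\label{ineq}
L\cdot C_i\geq\kappa_i(C)\quad\text{for all }i
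\end{equation}
and $n\geq\deg L+\dim\Aut C$.
\end{theorem}

\begin{proof}
Step 1: there is a stable contraction with fibre $C$. Embed $C$ in $\P^q$. Take $e$ so large that $H^1(\mathcal I_C(e))=0$ and $C$ is the zero scheme of a section $s_0$ of $\mathcal E=\O(e)^{c}$, for some $c$. Let $S=H^0(\P^q,\mathcal E)$ and
\[
W=\{(x,s)\in\P^q\times S\mid s(x)=0\}.
\]
This is a vector bundle over $\P^q$, and the fibre of $W\to S$ over $s_0$ is $C$. By Lemma \ref{stein} the germ of $W$ along $C$ is a contraction. In the sequence
\[
0\to\Theta_W|_C\to\Theta_{\P^q}|_C\oplus(S\otimes\O_C)\to\mathcal E|_C\to0
\]
the middle term is generated, so has no $H^1$, and $S\to H^0(\mathcal E|_C)$ is onto. Therefore $W$ is stable.

Step 2: removing the special summand. Let $W$ be any stable contraction, with $d$ decomposed as in Lemma \ref{split}. Extend $M$ to a generated bundle $\mathcal M$ on $W$. By \eqref{van} we have $H^1(\mathcal M^*\otimes I^2)=0$, so the inclusion $M\to I/I^2$ lifts to a map $\mathcal M\to I$. As $d$ embeds $M$ as a subbundle of $V$, the image of this map is the ideal of a submanifold $W_0\supset C$. For $W_0$ the map $d$ is $d_0\colon N_0\to V_0$. So $W_0$ is stable, and its invariants $(C,L_0,n_0)$ satisfy
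\begin{equation}\label{diff}
L=L_0\otimes\det M,\qquad n=n_0+\rk M .
\end{equation}

Step 3: the invariants of $W_0$. We claim that
\begin{equation}\label{min}
L_0\cdot C_i=\kappa_i(C),\qquad n_0=\deg L_0+\dim\Aut C .
\end{equation}
Let $\lambda\colon V_0\to\O_C$ be a homomorphism with $\lambda d_0\neq0$. As $N_0$ is generated and $H^0(\O_C)=\C$, there is a section $\nu$ of $N_0$ with $\lambda d_0\nu=1$. Then $d_0\nu\lambda$ is a non-zero idempotent, which is impossible. So \eqref{les} gives $T^0(C,\O_C)=H^0(V_0^*)$. By Riemann--Roch this space has dimension $n_0-\deg L_0$.

Now let $G=\O_{C_i}(-1)$. Then $\Hom(N_0,G)=0$. We show that the map $d_0^*\colon\Ext^1(V_0,G)\to\Ext^1(N_0,G)$ vanishes. Suppose that $d_0^*\xi$ is the class of a non-split extension
\[
0\to G\to N^+\to N_0\to0 .
\]
Let $N^\circ\subset N^+$ be the subsheaf generated by the global sections. It maps onto $N_0$, because $H^1(G)=0$. As the extension does not split, $N^\circ\cap G\neq0$, so $N^+/N^\circ=G/(N^\circ\cap G)$ has finite length. This quotient has no sections, since $H^0(N^\circ)=H^0(N^+)$ and $H^1(N^\circ)=0$. So $N^+=N^\circ$ is generated, and $\Ext^1(V_0,N^+)=0$. The connecting map $\Hom(V_0,N_0)\to\Ext^1(V_0,G)$ is therefore onto. This means that $\xi=h^*d_0^*\xi=(d_0h)^*\xi$ for some $h$. But $d_0h$ is nilpotent, so $\xi=0$, a contradiction.

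It follows from \eqref{les} that $T^0(C,G)=\Hom(V_0,G)$ and $T^1(C,G)=\Ext^1(V_0,G)$. Hence $\kappa_i(C)=-\chi(V_0^*\otimes G)=L_0\cdot C_i$, which proves \eqref{min}.

By \eqref{diff}, \eqref{min} and Lemma \ref{special}, the inequalities of the theorem are necessary.

Step 4: adding a special summand. Let $(L,n)$ satisfy the inequalities, and take $W_0$ from Steps 1 and 2. By Lemma \ref{special} there is a special bundle $M$ satisfying \eqref{diff}. Extend it to a generated bundle $\mathcal M$ on $W_0$, and let $W$ be the total space of $\mathcal M^*$. Generating sections of $\mathcal M$ embed $W$ as a closed subspace of $W_0\times\C^k$, containing $C\times\{0\}$. So $W$ is a contraction with fibre $C$. As $\Omega_W|_C=V_0\oplus M$, it is stable with invariants $(C,L,n)$.
\end{proof}

\begin{defn}
For a pair $(C,L)$ satisfying \eqref{ineq} we denote by
\[
U(C,L)\to F(C,L)
\]
the stable contraction with invariants $(C,L,\deg L+\dim\Aut C)$.
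\end{defn}

By Theorem \ref{unique} every stable contraction is the product of one of these with a smooth germ.

\begin{example}
For $C=\P^1$ we have $\kappa=-2$. If $L=\O(m-2)$, then $U(C,L)$ is the total space of $\O(-1)^m$, and $F(C,L)$ is the variety of $2\times m$ matrices of rank at most one. The values $m=1$ and $m=2$ give the blow-up of the plane and the small resolution of the threefold node.
\end{example}

\begin{theorem}\label{section}
Let $W\to Y$ be a contraction with fibre $C$. Suppose that $W$ is a local complete intersection, smooth at the general point of each $C_i$. Then $L=\omega_W|_C$ satisfies \eqref{ineq}. For some $k$ there is a regular sequence on $F(C,L)\times\C^k$ which cuts out $Y$, and which cuts out $W$ from $U(C,L)\times\C^k$.
\end{theorem}

\begin{proof}
Embed $W$ in $\P^q\times Y$ and define it by $c$ forms of large degree $e$. They give a map from $Y$ to the space $S$ of Step 1 above. Combined with an embedding $Y\subset\C^l$ this gives a closed embedding $Y\subset S\times\C^l$. So $W$ is a closed subspace, with generated ideal $J$, of a stable contraction $U$ with fibre $C$. Let $I$ and $V$ refer to $U$.

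The sheaf $Q=J/IJ$ is a generated vector bundle on $C$, of rank equal to the codimension of $W$. The cokernel $T$ of $V^*\to Q^*$ is supported in the singular points of $W$ on $C$, so it has finite length. Therefore $H^1(Q^*)=0$, and $Q$ is special. By Lemma \ref{special} we can write $Q=\O_C^b\oplus M$ with $\rk M=\deg\det M$. Then $H^0(M^*)=0$ by Riemann--Roch. The image of $V^*$ in $Q^*$ has no $H^1$, so $H^0(Q^*)=H^0(\O_C^b)$ maps onto $H^0(T)$. Hence $\O_C^b\to T$ is onto, and consequently $V^*\to M^*$ is onto.

Extend $M$ to $\mathcal M$ on $U$. As $H^1(\mathcal M^*\otimes IJ)=0$, the inclusion $M\to Q$ lifts to $\mathcal M\to J$. The image defines a submanifold $U'\supset W$, with an exact sequence
\[
0\to\Theta_{U'}|_C\to V^*\to M^*\to0 .
\]
Since $H^0(M^*)=0$, the contraction $U'$ is stable. The ideal $J'$ of $W$ in $U'$ is generated, and $J'/IJ'=\O_C^b$. As $H^1(IJ')=0$, there are $b$ global functions which generate $J'$. They form a regular sequence, because $W$ has codimension $b$ in $U'$. In particular $K_{U'}|_C=L$, so $U'=U(C,L)\times\C^k$.

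The Koszul complex of these functions resolves $\O_W$. Its syzygy sheaves are generated, so have no $H^1$. It therefore stays exact on taking global sections, and this is the statement about $Y$.
\end{proof}

\section{Formats}

Let $X$ be a rational surface singularity of multiplicity $m\geq3$. Its canonical model $\hat X\to X$ is obtained from the minimal resolution by contracting the $(-2)$-curves. It is a contraction, whose fibre $\hat Z$ we call the \emph{canonical curve}. The line bundle $L=\omega_{\hat X}|_{\hat Z}$ has degree $m-2$, and embeds $\hat Z$ as an arithmetically Cohen--Macaulay curve in $\P^{m-2}$, see \cite[2.6.3]{ro} and \cite[Section 4]{st}. The \emph{canonical cone} is the cone over this curve. A cone is its own tangent cone, so two canonical cones are isomorphic if and only if the pairs $(\hat Z,L)$ are.

We use the following description of the Artin component \cite{ar2,li2,wa}. The semi-universal deformation $\hat Y\to S$ of $\hat X$ has a smooth base. It blows down to a deformation $Y\to S$ of $X$, and this identifies $S$ with the Artin component. The general fibre of $Y\to S$ is smooth, and the fibres of $\hat Y\to S$ are the canonical models of those of $Y\to S$.

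\begin{defn}[\cite{ro}]
The \emph{format} $F(X)$ is the germ without smooth factor such that $Y\cong F(X)\times\C^k$.
\end{defn}

It is well defined by a theorem of Ephraim \cite{ep}.

\begin{prop}\label{artin}
The map $\hat Y\to Y$ is a stable contraction with fibre $\hat Z$, and $K_{\hat Y}|_{\hat Z}=L$. Its exceptional set has codimension at least two.
\end{prop}

\begin{proof}
By Lemma \ref{stein} the map is a contraction with fibre $\hat Z$. The Kodaira--Spencer map $T_0S\to T^1_{\hat X}=\Ext^1(\Omega_{\hat X},\O_{\hat X})$ is onto. As $H^2(\Theta_{\hat X})=0$, the space $T^1_{\hat X}$ maps onto the local $T^1$ of each singular point of $\hat X$. These are hypersurface singularities, so $\hat Y$ is smooth. From
\[
0\to T_0^*S\otimes\O_{\hat X}\to\Omega_{\hat Y}|_{\hat X}\to\Omega_{\hat X}\to0
\]
we obtain the exact sequence
\[
T_0S\otimes H^0(\O_{\hat X})\to T^1_{\hat X}\to H^1(\Theta_{\hat Y}|_{\hat X})\to T_0S\otimes H^1(\O_{\hat X})=0 .
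\]
The first map extends the Kodaira--Spencer map. So $H^1(\Theta_{\hat Y}|_{\hat X})=0$, and $\hat Y$ is stable by \eqref{van}. The formula for $K_{\hat Y}$ is adjunction. Finally, $\hat Y\to Y$ is an isomorphism over the general point of $S$, and contracts at most a curve over the other points.
\end{proof}

\begin{theorem}\label{main}
The format of $X$ is $F(\hat Z,L)$. It has dimension $m-2+\dim\Aut\hat Z$. Two rational surface singularities of multiplicity at least three have the same format if and only if their canonical cones are isomorphic.
\end{theorem}

\begin{proof}
Write $U\to F$ for $U(\hat Z,L)\to F(\hat Z,L)$. By Proposition \ref{artin} and Theorems \ref{unique} and \ref{exist}, the map $\hat Y\to Y$ is the product of $U\to F$ with a smooth germ. In particular, $U\to F$ is an isomorphism outside a set of codimension at least two in $U$.

Suppose that $F$ has a smooth factor, with coordinate $t$. The vector field $\partial/\partial t$ lifts to $U$ by Hartogs' theorem. Its restriction to $\hat Z$ is a section of $V^*$ which does not annihilate $N$, as it takes the value $1$ on the class of $t$. By \eqref{les} this gives $h^0(V^*)>\dim\Aut\hat Z$. But Riemann--Roch gives $h^0(V^*)=\dim U-\deg L=\dim\Aut\hat Z$. So $F$ has no smooth factor, and $F(X)=F$.

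This shows that the canonical cone determines the format. The converse is due to R\"ohr. As $U\to F$ is small and $K_U$ is relatively ample, $U$ is the Proj of the canonical algebra of $F$. So $F$ determines $(\hat Z,L)$.
\end{proof}

It remains to find the canonical curves.

\begin{theorem}\label{which}
Let $C$ be a curve of genus zero with an ample line bundle $L$. The pair $(C,L)$ is isomorphic to $(\hat Z,\omega_{\hat X}|_{\hat Z})$ for some rational surface singularity if and only if
\begin{itemize}
\item[(a)] every germ $(C,p)$ embeds in a smooth surface or in a rational double point,
\item[(b)] $L\cdot C_i\geq\kappa_i(C)$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (a) is clearly necessary, and (b) is so by Proposition \ref{artin} and Theorem \ref{exist}. Conversely, take a stable contraction $U\to F$ with invariants $(C,L,n)$, where $n\geq3$. Let $g$ be a column vector of $k$ generators of $\m_F$, and let $\mathcal A$ be the space of complex $(n-2)\times k$ matrices. Consider
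\[
\mathcal X=\{(x,A)\in U\times\mathcal A\mid Ag(x)=0\}.
\]
Outside $C\times\mathcal A$, which has codimension $n-1$, this space is smooth of codimension $n-2$. So it is a local complete intersection. Let $B\subset C\times\mathcal A$ be the closed analytic set where $\mathcal X$ does not have rational singularities, and let $B_p\subset\mathcal A$ be its fibre over $p\in C$.

Step 1: $B_p\neq\mathcal A$ for every $p$. Any two embeddings of $(C,p)$ in $(\C^n,0)$ differ by an automorphism of $(\C^n,0)$. By (a) there is therefore a surface germ $D$ with $(C,p)\subset D\subset(U,p)$, which is smooth or a rational double point. It is a complete intersection, so it has equations $A(x)g(x)=0$ for a matrix of functions $A(x)$. Thus $D$ is cut out from $\mathcal X$ by the regular sequence formed by the entries of $A-A(x)$. The total space of a flat deformation of a rational singularity over a smooth base has rational singularities \cite{el}. Hence $A(p)\notin B_p$.

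Step 2: $B_p$ has codimension at least two for all but finitely many $p$. By (a), with finitely many exceptions the ideal of $C$ at $p$ is $(u^z,v_1,\dots,v_{n-2})$ in suitable coordinates, with $z\geq1$. Write $Ag=A'\cdot(u^z,v_1,\dots,v_{n-2})^t$. The matrix $A'$ has size $(n-2)\times(n-1)$, and the map $(x,A)\mapsto(x,A')$ is a submersion, because $g$ generates the ideal. Outside a subset of codimension two of $\mathcal A$ the matrix $A'$ has rank $n-2$ at $p$. There the equations of $\mathcal X$ say that $(u^z,v_1,\dots,v_{n-2})$ lies in the line $\ker A'$. So $\mathcal X$ is smooth over the blow-up of this ideal. The charts of the blow-up are smooth, or products of the rational double point $u^z=\lambda v$ with a smooth space.

Step 3. The two steps show that $\dim B<\dim\mathcal A$. So over the complement of a proper analytic subset of $\mathcal A$ the space $\mathcal X$ has rational Gorenstein singularities, that is, canonical singularities of index one. By Bertini's theorem the same holds for a general fibre $\hat X$ of $\mathcal X\to\mathcal A$ \cite[5.17, 5.24]{kom}. Thus $\hat X$ is a surface containing $C$, with at most rational double points, and $\omega_{\hat X}|_C=L$.

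By Lemma \ref{stein} we have a contraction $\hat X\to X$ with fibre $C$, and $X$ is normal. If $X$ were a curve, then $C$ would be a Cartier divisor with trivial normal bundle, and $L=\omega_C$ would have degree $-2$. So $X$ is a normal surface singularity. It is rational, as $H^1(\O_{\hat X})=0$, and $\hat X$ is its canonical model, as $L$ is ample.
\end{proof}

\begin{classification}[of formats of multiplicity $m\geq3$]
List, up to isomorphism, the curves $C$ of genus zero with an ample line bundle $L$ of degree $m-2$, which satisfy conditions {\rm(a)} and {\rm(b)}. For each pair form $F(C,L)$, as in the proof of Theorem \ref{exist}. Every germ so obtained is the format of a rational surface singularity of multiplicity $m$, and every format arises exactly once.
\end{classification}

\section{Other components}

A \emph{P-resolution} $P\to X$ of a rational singularity is a partial resolution with only T-singularities and relatively ample canonical divisor \cite{ksb}. The canonical model is one example. The semi-universal $\Q$-Gorenstein deformation of $P$ has a smooth base, and blows down to a deformation of $X$. Let $Y_P$ be the total space of the latter. For a quotient singularity this construction gives a bijection between the P-resolutions and the irreducible components of the base space \cite[Theorem 3.9]{ksb}.

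The local index one covers of $P$ glue to a Deligne--Mumford stack $\mathcal P$, whose deformations are the $\Q$-Gorenstein deformations of $P$ \cite[Section 3]{ha}. Let $\mathcal C\subset\mathcal P$ be the fibre over the singular point of $X$, and $L=\omega_{\mathcal P}|_{\mathcal C}$.

\begin{theorem}
Up to smooth factors the germ $Y_P$ depends only on the pair $(\mathcal C,L)$.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the total space of the deformation of $\mathcal P$. Its coarse space $W$ is a contraction with base $Y_P$. The direct image under $\mathcal W\to W$ is exact, and preserves coherence and cohomology. Therefore \eqref{van} and the theorem on formal functions hold on $\mathcal W$. Also $H^0(\O_{\mathcal C})=\C$, and coherent sheaves on $\mathcal C$ have finite-dimensional cohomology.

The singular charts of $\mathcal P$ are rational double points with an invariant equation, and adding a constant to it is an equivariant deformation. So the proof of Proposition \ref{artin} shows that $\mathcal W$ is a smooth stack with $H^1(\Theta_{\mathcal W})=0$ and $K_{\mathcal W}|_{\mathcal C}=L$.

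Morphisms to a Deligne--Mumford stack have no infinitesimal automorphisms. So the extensions of a morphism, constructed in charts, again form a torsor, and Lemma \ref{lift} holds. The proofs of Lemma \ref{split} and of the uniqueness in Lemma \ref{special} use only the properties just listed.

Now let $\mathcal W'$ come from a second P-resolution with the same pair $(\mathcal C,L)$. Multiplying by a smooth germ we make the dimensions equal. Steps 1 and 2 of the proof of Theorem \ref{unique} give compatible maps $\mathcal C^{(j)}\to\mathcal W'$, extending the identity of $\mathcal C$, for which $\alpha$ is invertible. In charts they induce isomorphisms of complete local rings, which preserve the ideal of $\mathcal C$. So they identify the infinitesimal neighbourhoods of $\mathcal C$ in $\mathcal W$ and $\mathcal W'$. Taking global functions and passing to the limit, we find that the bases of the two contractions are formally isomorphic. By \cite{ar1} they are isomorphic.
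\end{proof}

\section{Examples}

We use the names of \cite{st} for rational double point configurations. In particular, $A_n^k$ is a chain of $n$ $(-2)$-curves, attached at its $k$-th vertex.

\subsection{Reduced canonical curve}
The curve $\hat Z$ is reduced if and only if the fundamental cycle is almost reduced, that is, reduced at all non-$(-2)$-curves. A reduced curve of genus zero is seminormal. So in this case the format is determined by the weighted hypertree of the canonical model, together with the cross ratios of the singular points of $\hat Z$ on each component. All other moduli of $X$ lie in the choice of the regular sequence.

\subsection{Multiplicity five}
There are eight arithmetically Cohen--Macaulay curves of genus zero and degree three in $\P^3$, with orbits of dimension $12$, $11$, $10$, $9$, $9$, $8$, $7$ and $4$ \cite[Section 1]{llss}. The last one is defined by the square of the ideal of a line, and violates condition (a).

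The other seven occur. The four reduced curves come from \cite[Table 4]{st}. Next take two $(-3)$-curves, which either intersect or are joined by one $(-2)$-curve, and attach $3A_1^1$ to one of them. This gives a double line meeting a line, planar at the intersection point in the first case and not in the second. The remaining triple line comes from a $(-3)$-curve with $A_1^1+3A_2^1$. So there are seven formats of multiplicity five, of dimension $6$, $7$, $8$, $9$, $9$, $10$ and $11$.

\subsection{Irreducible canonical curve}
Suppose that the minimal resolution has only one non-$(-2)$-curve $E_0$, with $E_0^2=-b$. Its multiplicity $z$ in the fundamental cycle is at most six \cite[Proposition 6.6]{st}. The following result is the counterpart for positive canonical class of the classification of simple flops by their length \cite{km}.

\begin{theorem}\label{eight}
For each $b\geq3$ these singularities have exactly eight formats. The format is determined by $b$ and $z$, except that for $z=4$ and $z=5$ it also depends on whether a configuration $A_4^2$ is present.
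\end{theorem}

\begin{table}[h]
\caption{Configurations at $E_0$ realising the eight formats}\label{tab}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{cll}
z&\text{without }A_4^2&\text{with }A_4^2\\ \hline
1&\text{none}\\
2&(b+1)A_1^1\\
3&A_1^1+bA_2^1\\
4&A_1^1+A_2^1+(b-1)A_3^1&A_4^2+(b-1)A_3^1\\
5&A_1^1+A_2^1+(b-1)A_4^1&A_4^2+A_3^1+(b-2)A_4^1\\
6&A_1^1+A_2^1+A_4^1+(b-2)A_5^1\\ \hline
\end{array}$
\end{table}

\begin{proof}
By Theorem \ref{main} we have to classify the curves $C=\hat Z$. Let $Z^{(j)}$ be the smallest cycle with coefficient $j$ at $E_0$, which intersects all $(-2)$-curves non-positively. These are the cycles of \cite[Section 5]{st}, and $Z^{(j)}\cdot E_0=1$ for $1\leq j<z$. For each configuration write $m^{(1)}+\dots+m^{(j)}$ for the coefficient of $Z^{(j)}$ at the curve adjacent to $E_0$. The sequences $(m^{(j)})$ are listed in \cite[Table 5]{st}. They satisfy $m^{(j)}\leq m^{(1)}$. For $z>1$ their sum over all configurations is $b+1$ for $j=1$, it is $b$ for $1<j<z$, and it is less than $b$ for $j=z$. Adding up the sequences shows that the graphs of Table \ref{tab} are rational, with the stated $z$.

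Step 1: a filtration. Let $\fa_j\subset\O_C$ be the ideal of functions vanishing to order at least $j$ along $E_0$. It depends only on $C$, as it consists of the functions which lie generically in the $j$-th power of the nilradical. It is the image of $\rho_*\O(-Z^{(j)})$, where $\rho$ is the map from the minimal resolution to $\hat X$. As $\O(-Z^{(j)})$ is generated over $\hat X$ \cite[Theorem 12.1]{li1}, we have
\[
\fa_j/\fa_{j+1}=\O_{E_0}(-Z^{(j)})=\O_{\P^1}(-1)\qquad(1\leq j<z).
\]
For $1\leq j\leq z-2$ the multiplication $\fa_1/\fa_2\otimes\fa_j/\fa_{j+1}\to\fa_{j+1}/\fa_{j+2}$ is therefore a linear form $\ell_j$. Its zero $p_j$ is the intersection of $E_0$ with $Z^{(1)}+Z^{(j)}-Z^{(j+1)}$. So $p_j$ is the point of attachment of the unique configuration with $m^{(j+1)}=m^{(1)}-1$.

Let $z\geq4$. By the table of sequences the configuration at $p_1$ is one of the following three.
\begin{itemize}
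\item $A_4^2$, with sequence $(2,1,1,2,0)$. Then $p_2=p_1$ and $z\leq5$. If $z=5$, then $p_3\neq p_1$.
\item ${}^{II}\!D_5^2$, with sequence $(2,1,2,0)$. Then $p_2\neq p_1$ and $z=4$.
\item $A_1^1$, with sequence $(1,0,1,0,1,\dots)$. Then $p_2\neq p_1$, and $p_3=p_1$ if $z\geq5$. If $z=6$, the sequence at $p_2$ starts with $(k,k,k-1,k)$, so it is the sequence $(1,1,0,1,1,\dots)$ of $A_2^1$. Then $p_4$ differs from $p_1$ and $p_2$.
\end{itemize}
In particular $p_1=p_2$ if and only if $A_4^2$ is present. So the eight cases give different curves.

Step 2: normal forms. Let $H$ be the line bundle on $C$ of degree one on $E_0$. Coordinates $s$, $t$ on $E_0$ lift to sections of $H$. The ring $\bigoplus_{j\geq0}H^0(C,H^j)$ is a free $\C[s,t]$-module with basis $1,e_1,\dots,e_{z-1}$, where $e_j\in H^0(\fa_j\otimes H)$. The product $e_ie_j$ is a combination of the $e_k$ with $k\geq i+j$, with linear forms as coefficients. We put $e_k=0$ for $k\geq z$. We claim that the basis and the lifts can be chosen so that
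\[
e_1^2=se_2,\quad e_1e_2=te_3,\quad e_1e_3=se_4,\quad e_2^2=te_4,\quad e_1e_4=e_2e_3=(s+t)e_5
\tag{I}
\]
if $z\leq3$ or $p_1\neq p_2$, and otherwise
\[
e_1^2=se_2+te_3,\qquad e_1e_2=se_3,\qquad e_1e_3=e_2^2=te_4 .
\tag{II}
\]
This will finish the proof.

The coefficient of $e_{j+1}$ in $e_1e_j$ is $\ell_j$, and associativity then determines that of $e_{i+j}$ in $e_ie_j$. By Step 1 we can make these leading coefficients as claimed. This settles the cases $z\leq3$. In case (II) the coefficient of $e_3$ in $e_1^2$ is not a multiple of $s$, for otherwise $C$ would have embedding dimension at least four at $p_1$. We make it equal to $t$ by adding a multiple of $e_3$ to $e_2$ and scaling each $e_j$ by $\mu^j$. This settles (II) for $z=4$.

In the remaining cases we may assume by induction that the relations hold up to multiples of $e=e_{z-1}$. We remove these error terms in three stages, none of which disturbs the earlier ones.

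If $z=6$, let $ce$ and $c'e$ be the errors in $e_1e_3$ and $e_2^2$. The identity $e_1^2e_2=e_1(e_1e_2)$ gives $sc'=tc$. So adding a multiple of $e$ to $e_4$ removes both.

If $z\geq5$, consider the coefficient of the error in $e_1e_2$. Adding a multiple of $e$ to $e_3$ changes it by a multiple of $\ell_2$. We also need to change it by a form independent of $\ell_2$. In case (I) we use $t\mapsto t+\mu e_{z-4}$. In case (II) we use $e_1\mapsto e_1+\mu e_2$, $e_2\mapsto e_2+2\mu e_3$, which changes it by $3\mu t$.

Finally, the error in $e_1^2$ is removed by $e_2\mapsto e_2+\lambda e$ and $s\mapsto s+\mu e_{z-3}$. Indeed, $e_2e_{z-3}$ equals $te$ or $(s+t)e$.
\end{proof}

\begin{remark}
The two graphs of \cite[Remark 6.8]{st} are the entries of Table \ref{tab} with $b=3$ and $z=5$. Their canonical curves are both fivefold lines, but one is of type (I) and the other of type (II). So their formats differ, in agreement with the conjecture.
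\end{remark}

\begin{remark}
At the end of \cite{st} it is asked whether three singularities of multiplicity eight have the same format. Each has a chain of three $(-3)$-curves of multiplicity two. The numbers of configurations $A_1^1$ attached to these curves are $(3,0,3)$, $(3,1,2)$ and $(2,2,2)$. On a $(-3)$-curve with $k$ of them, the double structure contained in $\hat Z$ has a conormal bundle of degree $3-k$. These degrees are $(0,3,0)$, $(0,2,1)$ and $(1,1,1)$. So the canonical curves are not isomorphic, and the three formats are different.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ar1} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem{ar2} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.

\bibitem{av} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985), 79--82.

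\bibitem{cm} C. Curto and D. R. Morrison, \emph{Threefold flops via matrix factorization}, J. Algebraic Geom. 22 (2013), 599--627.

\bibitem{el} R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978), 139--147.

\bibitem{ep} R. Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. 241 (1978), 357--371.

\bibitem{gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962), 331--368.

\bibitem{gi} T. S. Gustavsen and R. Ile, \emph{Deformations of rational surface singularities and reflexive modules with an application to flops}, arXiv:1609.01033.

\bibitem{ha} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem{il} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

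\bibitem{dj} T. de Jong, \emph{Determinantal rational surface singularities}, Compositio Math. 113 (1998), 67--90.

\bibitem{kar} J. Karmazyn, \emph{The length classification of threefold flops via noncommutative algebras}, arXiv:1709.02720.

\bibitem{km} S. Katz and D. R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. 1 (1992), 449--530.

\bibitem{kom} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{ksb} J. Koll\'ar and N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem{llss} Ch. Lehn, M. Lehn, Ch. Sorger and D. van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017), 87--128.

\bibitem{li1} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

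\bibitem{li2} J. Lipman, \emph{Double point resolutions of deformations of rational singularities}, Compositio Math. 38 (1979), 37--43.

\bibitem{mak} B. Makonzi, \emph{The Artin component and simultaneous resolution via reconstruction algebras of type $A$}, arXiv:2208.11966.

\bibitem{ma} J. N. Mather, \emph{Stability of $C^\infty$ mappings IV: classification of stable germs by $\mathbb R$-algebras}, Publ. Math. IH\'ES 37 (1969), 223--248.

\bibitem{ri} O. Riemenschneider, \emph{Deformationen von Quotientensingularit\"aten (nach zyklischen Gruppen)}, Math. Ann. 209 (1974), 211--248.

\bibitem{ro} A. R\"ohr, \emph{Formate rationaler Fl\"achensingularit\"aten}, Dissertation, Universit\"at Hamburg, 1992.

\bibitem{st4} J. Stevens, \emph{Partial resolutions of rational quadruple points}, Internat. J. Math. 2 (1991), 205--221.

\bibitem{st} J. Stevens, \emph{On the classification of rational surface singularities}, arXiv:1204.0269.

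\bibitem{vdb} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004), 423--455.

\bibitem{wa} J. Wahl, \emph{Simultaneous resolution of rational singularities}, Compositio Math. 38 (1979), 43--54.

\bibitem{wu} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. 279 (1988), 583--598.

\end{thebibliography}

\end{document}
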